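\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{Rem}[Le]{Remark}
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Theo}[Le]{Theorem}
\newtheorem{Ex}[Le]{Example}
\newtheorem{Prop}[Le]{Proposition}
\newtheorem{Que}[Le]{Question}
\newtheorem*{TheoB}{Theorem}

\title{Tame three point covers in characteristic two}
\author{Claude}
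\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H30; Secondary 14H60, 14G17}

\begin{document}

\begin{abstract}
Let $\Pi$ be the tame fundamental group of $\PP^1 \setminus \{0,1,\infty\}$ over $\overline{\F}_2$. We solve the Deligne--Simpson problem for representations $\Pi \to \SL_3(\overline{\F}_2)$ with generic eigenvalues: existence is decided by a finite automaton that reads the binary digits of the local exponents. For regular local monodromy we give the exact number of representations over $\F_{2^r}$ that have only scalar endomorphisms.

It follows that every group $\SL_3(\F_{2^r})$ is the Galois group of a tame three point cover in characteristic two. The number of such covers is asymptotic to $40^r/2r$, whereas it is asymptotic to $256^r/2r$ in characteristic zero.
\end{abstract}
\maketitle

\section*{Introduction}
Over the complex numbers, Riemann's existence theorem identifies a Galois cover of $\PP^1$ branched over $S = \{0,1,\infty\}$ with a generating triple of group elements whose product is one. The Deligne--Simpson problem asks which conjugacy classes of matrices can occur in an irreducible triple of this kind. It is a question of linear algebra and has been studied extensively (\cite{Simpson}, \cite{CB}). Rank three is the first rank in which irreducible triples need not be rigid.

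In characteristic $p$ there is no such description. Grothendieck showed that the tame fundamental group $\Pi$ of $\PP^1 \setminus S$ is a quotient of its complex counterpart, and that the two have the same finite quotients of order prime to $p$ (\cite[Expos\'e XIII]{SGA1}). If wild ramification is allowed, then the possible Galois groups are known by work of Raynaud and Harbater (\cite{Ray94}, \cite{Harbater}). It is a long-standing problem to decide which \emph{tame} covers exist when $p$ divides the order of the group; see \cite{HOPS} for a survey of this circle of questions.

This article settles the existence and the counting problem for three-dimensional representations of $\Pi$ with generic, respectively regular, local monodromy, when both the line and the coefficients are over $k = \overline{\F}_2$. To state the answer we need some notation.

The characters of the tame inertia group at $P \in S$ are the Kummer characters $\chi^\lambda$, $\lambda \in \Z_{(2)}/\Z$, where $\chi^\lambda$ gives the action on the $\lambda$th power of a uniformizer. Let $\rho \colon \Pi \to \SL_3(k)$ be a representation. We list, with multiplicities, all $\lambda \in \Z_{(2)}$ for which $\chi^\lambda$ occurs in $\rho$ at $P$. This gives a non-decreasing sequence of \emph{exponents} $(\lambda_n)_{n \in \Z}$ with $\lambda_{n+3} = \lambda_n + 1$, which we index so that $\lambda_{-2} + \lambda_{-1} + \lambda_0 = 0$. The gaps $a_n = \lambda_{n+1} - \lambda_n$ form a point of
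\[ \Delta = \{ a \in \Z_{(2)}^{\Z/3} \mid a_i \geq 0,\ a_0 + a_1 + a_2 = 1 \}, \]
and they determine the exponents by
\begin{equation} \label{Exponents} 3 \lambda_n = n + a_{n+1} + 2a_{n+2}. \end{equation}
We call the resulting triple $\mathbf{a} = (a^P)_{P \in S} \in \Delta^S$ the \emph{weights} of $\rho$. Weights are \emph{regular} if all nine gaps are positive, that is, if each local monodromy has three distinct eigenvalues. They are \emph{generic} if no sum of three exponents, one from each point, is an integer.

The \emph{digit} of $a \in \Delta$ is $c \in \Z/3$ if $a_c > \frac12$, and it is the symbol $\ast$ if all $a_i < \frac12$. Doubling the exponents corresponds to the map $\sigma \colon \Delta \to \Delta$ given by
\[ \sigma(a)_{i+c} = 2a_i - \delta_{ic} \ \text{ for the digit } c, \qquad \sigma(a)_{-i} = 1 - 2a_i \ \text{ for the digit } \ast. \]
A \emph{letter} is a triple $d = (d_P)_{P \in S}$ of digits. Put
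\[ \Omega = \{ \omega \in (\Z/3)^S \mid \omega_0 + \omega_1 + \omega_\infty = 0 \}, \qquad \one = (1,1,1) \in \Omega. \]
The following table divides the $64$ letters into five types. It attaches to each letter a partially defined map $T_d \colon \Omega \to \Omega$, and to some letters a permutation $g_d$ of $\Z/3$.

\medskip
\begin{center}\small
\begin{tabular}{c|l|l|l|l}
type & letter $d$ & $T_d(\omega)$ & defined if & $g_d(j)$ \\ \hline
A & $(\ast,\ast,\ast)$ & & never & $-j$ \\
B & $c$ at $P$, two stars & $-\omega + (c - \omega_P)\one$ & $\omega_P \neq c$ & $-j$ \\
C & $c \in \Omega$ with $c_P$ replaced by $\ast$ & $-c$ & $\omega_P = c_P$, $\omega \neq c$ & \\
D & $d \in \Omega$ & $\omega + d$ & $\omega \neq d$ & $j + d_0 - d_1$ \\
E & no star, $d \notin \Omega$ & & never &
\end{tabular}
\end{center}
\medskip

Given weights $\mathbf{a}$, choose $r \geq 1$ with $\sigma^r \mathbf{a} = \mathbf{a}$. The letters of $\mathbf{a}, \sigma \mathbf{a}, \ldots, \sigma^{r-1}\mathbf{a}$ form a word $w$. Let $T_w$ be the composite of the corresponding maps $T_d$, applied in this order. We call $w$ \emph{free} if all its letters have type A, B or D. In that case we define $g_w$ in the same way, and $c(w)$ denotes the number of letters of type A. Our main result is

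\begin{TheoB}
Let $\mathbf{a}$, $r$ and $w$ be as above.
\begin{enumerate}[(i)]
\item Let $\mathbf{a}$ be generic. An irreducible representation $\Pi \to \SL_3(k)$ with weights $\mathbf{a}$ exists if and only if $w$ is free or $T_w$ has a periodic point.
\item Let $\mathbf{a}$ be regular. The number of isomorphism classes of representations $\Pi \to \SL_3(\F_{2^r})$ with weights $\mathbf{a}$ and with only scalar endomorphisms is
\[ \# \Fix(T_w) + \begin{cases} 2^{r + c(w)} + 1 - \#\Fix(g_w) & \text{if } w \text{ is free}, \\ 0 & \text{otherwise.} \end{cases} \]
\end{enumerate}
\end{TheoB}
\begin{proof}
Part (i) is contained in Theorem \ref{Existence}, and part (ii) is Theorem \ref{Counting}.
\end{proof}

Summing this formula over all words gives the number of tame covers for an infinite family of groups whose Sylow $2$-subgroups are non-abelian.

\begin{TheoB}
For every $r \geq 1$ there is a connected tame Galois cover of $\PP^1_k$, unramified outside $S$, with group $\SL_3(\F_{2^r})$. The number of such covers is $(40^r + O(39.8^r))/2r$.
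\end{TheoB}
\begin{proof}
See Theorems \ref{AllGroups} and \ref{Asymptotic}.
\end{proof}

In characteristic zero the corresponding number is asymptotic to $256^r/2r$, since almost all pairs of elements generate the group (\cite{KL}).

Earlier results on tame covers of degree divisible by $p$ come mainly from two directions. Stable reduction gives criteria for good reduction when the Sylow $p$-subgroup has order $p$ or is cyclic (Raynaud \cite{Ray99}, Wewers \cite{Wewers}, Obus \cite{Obus}). Linear series give existence theorems for covers of genus zero (Osserman \cite{Osserman}). The closest relative of our first theorem is Han's computation of syzygy gaps (\cite{Han}, see also \cite{Monsky}). It amounts to a criterion, in terms of digits, for the Frobenius semistability of a rank two bundle with three marked lines. That configuration has no moduli, while three flags in rank three have one.

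The passage from representations to Frobenius periodic bundles is due to Katz and to Lange and Stuhler (\cite{Katz}, \cite{LS}). Laszlo and Pauly \cite{LP} computed the action of Frobenius on a moduli space of bundles in characteristic two, for ordinary curves of genus two. The new ingredient here is the exact sequence of Proposition \ref{Sequence}. It shows that each of the nine basic determinants of a Frobenius pullback is either zero or a product of two determinants of the original bundle. Our argument does not cover higher rank or odd characteristic (Remark \ref{Limits}).

The paper is organized as follows. Section \ref{SecParabolic} recalls the dictionary between tame representations and parabolic bundles. In Section \ref{SecFlags} we classify flagged bundles of rank three with only scalar endomorphisms; there are nine isolated ones and a one-parameter family. Sections \ref{SecFrobenius} and \ref{SecRatio} determine how Frobenius acts on the former and on the latter. The first theorem is deduced in Section \ref{SecDS} and the second in Section \ref{SecCovers}.

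\subsection*{Conventions}
We write $U = \PP^1_k \setminus S$ and fix the uniformizers $\pi_0 = t$, $\pi_1 = t+1$ and $\pi_\infty = 1/t$. By \cite{SGA1} the group $\Pi$ is topologically generated by generators $\gamma_P$ of inertia groups with $\gamma_0\gamma_1\gamma_\infty = 1$. Representations are continuous and hence have finite image. Isomorphisms, endomorphisms and irreducibility always refer to the coefficient field $k$. We obtain $\rho^{(2)}$ from $\rho$ by squaring all matrix entries, and $F$ is the absolute Frobenius. An object is called a \emph{brick} if all its endomorphisms are scalar.

\section{Parabolic bundles} \label{SecParabolic}
This section collects standard facts. We describe the parabolic bundles of Mehta and Seshadri \cite{MS} by valuations, since these are easy to pull back.

\begin{Def}
A \emph{parabolic bundle} is a vector bundle on $U$ together with, for each $P \in S$, a function $v_P$ on the completion at $P$ of its generic fiber. We require that
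\[ v_P\Big(\sum f_i e_i\Big) = \min_i\, (\ord_P f_i - \mu_i) \]
for some basis $(e_i)$ and some $\mu_i \in \Z_{(2)}$. Such a basis is called \emph{orthogonal}. Morphisms are maps of bundles on $U$ that do not decrease any $v_P$. The Frobenius pullback has the orthogonal basis $(F^\ast e_i)$ with the numbers $2\mu_i$.
\end{Def}

Let $\rho \colon \Pi \to \GL_n(k)$ factor through the group $G$ of a connected tame Galois cover $Y \to \PP^1$. We let $\mathcal{E}(\rho)$ be the bundle $(\OO_Y \otimes k^n)^G$ on $U$. The valuation $v_P$ of a section is the minimal order of its coordinates at a point over $P$, normalized so that $\pi_P$ has order one. An eigenbasis $(x_i)$ of inertia with characters $\chi^{\mu_i}$ gives the orthogonal basis $(\pi_P^{-\mu_i} \otimes x_i)$.

\begin{Prop} \label{Dictionary}
The functor $\rho \mapsto \mathcal{E}(\rho)$ is fully faithful and commutes with determinants. One has $F^\ast \mathcal{E}(\rho) \cong \mathcal{E}(\rho^{(2)})$. A parabolic bundle $\mathcal{E}$ satisfies $F^{r\ast}\mathcal{E} \cong \mathcal{E}$ if and only if $\mathcal{E} \cong \mathcal{E}(\rho)$ for some $\rho$ with values in $\GL_n(\F_{2^r})$.
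\end{Prop}
\begin{proof}
A morphism $\mathcal{E}(\rho) \to \mathcal{E}(\rho')$ is an equivariant matrix of regular functions on a connected projective curve $Y$. It is therefore constant. The claims on determinants and on $F^\ast$ are seen on orthogonal bases, the latter by squaring coordinates. This also gives the ``if'' part of the last assertion.

For the converse choose an odd $N$ that clears the denominators of all $\mu_i$. Let $Y$ be the Galois cover with function field $k(t^{1/N}, (t+1)^{1/N})$. Extend the pullback of $\mathcal{E}$ to $Y$ by the lattices where the valuation is non-negative; these have the bases $(\pi_P^{\mu_i} e_i)$. We get an equivariant bundle $\mathcal{E}_Y$ with an equivariant isomorphism $F^{r\ast}\mathcal{E}_Y \cong \mathcal{E}_Y$. By \cite[Proposition 4.1.1]{Katz} the functor $\mathbb{L} \mapsto \mathbb{L} \otimes \OO_Y$ is an equivalence from \'etale $\F_{2^r}$-local systems on $Y$ to bundles with such an isomorphism. Hence $\mathcal{E}_Y = \mathbb{L} \otimes \OO_Y$ with $\mathbb{L}$ equivariant. Over $U$ the local system $\mathbb{L}$ descends. Its monodromy $\rho$ is tame because it becomes unramified on $Y$, and $\mathcal{E} \cong \mathcal{E}(\rho)$.
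\end{proof}

\section{Flagged bundles of rank three} \label{SecFlags}
In this section we forget the weights and classify the remaining structure.

\begin{Def}
A \emph{flagged bundle} is a vector bundle $E$ of rank three and degree zero on $\PP^1$, together with a line $\ell_P$ and a plane $H_P \supset \ell_P$ in its fiber at each $P \in S$. We also use this notion over an $\F_2$-algebra $R$, with $\ell_P$ and $H_P$ subbundles.
\end{Def}

Let $L_P(0)$ be the completion of $E$ at $P$. Let $L_P(-2) \subset L_P(-1)$ be the preimages of $\ell_P \subset H_P$, and put $L_P(n+3) = \pi_P^{-1}L_P(n)$. A flagged bundle is the same as a bundle on $U$ with three such chains of lattices, subject to the condition on the degree.

For $\mathbf{n} \in \Z^S$ we write $|\mathbf{n}| = \sum n_P$. We let $E(\mathbf{n})$ be the bundle with the lattices $L_P(n_P)$, so that $\chi(E(\mathbf{n})) = |\mathbf{n}| + 3$. Up to isomorphism $E(\mathbf{n})$ depends only on $|\mathbf{n}|$ and on $\mathbf{n} \bmod 3$. For $\omega \in \Omega$ we may therefore write $E_\omega$ for $E(\mathbf{n})$, where $|\mathbf{n}| = -3$ and $\mathbf{n} \equiv \omega$. Over a field we put
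\[ Z(E) = \{ \omega \in \Omega \mid H^0(E_\omega) \neq 0 \} = \{ \omega \in \Omega \mid H^1(E_\omega) \neq 0 \}. \]
Thus $0 \notin Z(E)$ if and only if the bundle $E$ is trivial. If $|\mathbf{m}| = 0$ then $E(\mathbf{m})$ is again a flagged bundle, with the same chains reindexed. This \emph{shift} has the same endomorphisms as $E$, and it translates $Z(E)$ by $-\mathbf{m}$.

Suppose that $E$ is trivial over a local ring $R$. Choose a generator $x_P$ of $\ell_P$ and a linear form $h_P$ defining $H_P$.

\begin{Le} \label{Determinants}
For $\omega \neq 0$ the cohomology of $E_\omega$ is computed by a square matrix. Up to a unit its determinant is
\begin{enumerate}[(a)]
\item $h_P(x_Q)$ if $\omega_P = 2$, $\omega_Q = 1$ and the third coordinate is zero,
\item $\det(h_0,h_1,h_\infty)$ if $\omega = -\one$, and $\det(x_0,x_1,x_\infty)$ if $\omega = \one$.
\end{enumerate}
\end{Le}
\begin{proof}
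In the first two cases we embed $E_\omega$ in $E$. We obtain the matrices $R^3 \to R^3/H_P \oplus R^3/\ell_Q$ and $R^3 \to \bigoplus_P R^3/H_P$. In the last case we embed $E(-2,-2,1)$ in $E(0,0,1)$. The latter has no $H^1$, and its sections are the $u + tv$ with $u \in R^3$, $v \in \ell_\infty$. The matrix sends $(u,v)$ to $(u \bmod \ell_0,\ u + v \bmod \ell_1)$.
\end{proof}

We put
\begin{gather*}
D_0 = \det(h_0,h_1,h_\infty)\det(x_0,x_1,x_\infty), \\
D_1 = h_0(x_1)h_1(x_\infty)h_\infty(x_0), \qquad D_2 = h_1(x_0)h_\infty(x_1)h_0(x_\infty).
\end{gather*}
Then $D_j$ is the product of the determinants of Lemma \ref{Determinants} over the non-zero elements of $\Omega_j = \{ \omega \in \Omega \mid \omega_0 - \omega_1 = j \}$. Expanding the determinant of $(h_P(x_Q))_{P,Q}$ gives $D_0 + D_1 + D_2 = 0$.

If $Z(E) = \emptyset$, we call $D(E) = (D_0 : D_1 : D_2)$ the \emph{triple ratio} of $E$ (cf.\ \cite{FG}). It is a point of the curve
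\[ X = \{ D_0 + D_1 + D_2 = 0,\ D_0D_1D_2 \neq 0 \} \subset \PP^2, \]
which is a projective line minus three points.

\begin{Ex} \label{NormalForm}
Let $\xi_1, \xi_2, \xi_3$ be the coordinates of $R^3$ and take
\begin{gather*}
x_0 = (1,0,0), \quad x_1 = (0,0,1), \quad x_\infty = (1,1,1), \\
h_0 = \xi_3, \quad h_1 = \xi_1, \quad h_\infty = y_1\xi_1 + y_0\xi_2 + y_2\xi_3,
\end{gather*}
where $y_0 + y_1 + y_2 = 0$. Then $\det(h_0,h_1,h_\infty) = y_0$, $h_\infty(x_0) = y_1$ and $h_\infty(x_1) = y_2$. The other five determinants equal one, so $D_j = y_j$.

Now let $R = k[[\varepsilon]]$, and let one $y_j$ be $\varepsilon$ and the others units. By permuting the three flags, or by dualizing them, we obtain for every $\omega \neq 0$ a flagged bundle over $R$ with the following property: $H^1(E_\omega)$ has length one, and $H^1(E_\eta) = 0$ for $\eta \neq \omega$.
\end{Ex}

The next statement can also be read off from the classification of sheaves on the weighted projective line of type $(3,3,3)$ in \cite{LM}. We give a direct proof.

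\begin{Prop} \label{Bricks}
A flagged bundle $E$ over $k$ is a brick if and only if $\#Z(E) \leq 1$. For each $\omega \in \Omega$ there is, up to isomorphism, exactly one $E$ with $Z(E) = \{\omega\}$. Those with $Z(E) = \emptyset$ are classified by $D(E) \in X(k)$.
\end{Prop}
\begin{proof}
Let $\#Z(E) \leq 1$. After a shift we have $Z(E) \subseteq \{-\one\}$, so $E$ is trivial. By Lemma \ref{Determinants} the lines $\ell_0$, $H_0 \cap H_1$ and $\ell_1$ span $k^3$, and $x_\infty$ has three non-zero coordinates with respect to them. Hence $E$ has the form of Example \ref{NormalForm}. An endomorphism is diagonal and preserves $\ell_\infty$, so it is scalar. The same normal form proves the last assertion, over any field. Taking $y_0 = 0$ and shifting, we find a brick with $Z(E) = \{\omega\}$ for every $\omega$.

It remains to see that there is at most one brick with $\omega \in Z(E)$. By a shift we may take $\omega = 0$, so that $E$ is not trivial. The group $\Aut(E)$ of the underlying bundle then has dimension at least $10$, with equality only for $\OO(1) \oplus \OO \oplus \OO(-1)$. It acts on the variety of triples of flags, which is irreducible of dimension $9$. The stabilizer of a brick has dimension one. So equality holds and the orbit is open, which makes it unique.
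\end{proof}

For $\mathbf{a} \in \Delta^S$ let $(E, \mathbf{a})$ be the parabolic bundle for which $v_P$ takes the value $-\lambda_n$ on $L_P(n) \setminus L_P(n-1)$. Here $\lambda_n$ is computed from $a^P$ by \eqref{Exponents}.

\begin{Le} \label{Weights}
The determinant of $(E,\mathbf{a})$ is trivial. If $\rho \colon \Pi \to \SL_3(k)$ has weights $\mathbf{a}$, then $\mathcal{E}(\rho) \cong (E,\mathbf{a})$ for some flagged bundle $E$. Every morphism $E \to E'$ of flagged bundles is a morphism $(E,\mathbf{a}) \to (E',\mathbf{a})$, and the converse holds for regular $\mathbf{a}$.
\end{Le}
\begin{proof}
The first claim follows from $\det E \cong \OO$ and $\lambda_{-2} + \lambda_{-1} + \lambda_0 = 0$. For the second, arrange the multiples of an orthogonal basis by powers of $\pi_P$ in a sequence $(e_n)$ with $v_P(e_n) = -\lambda_n$ and $e_{n+3} = \pi_P^{-1}e_n$. Let $L_P(n)$ be spanned by the $e_m$ with $m \leq n$. Then $\det L_P(0)$ is generated by an element of valuation zero. As $\det \mathcal{E}(\rho)$ is trivial, $E$ has degree zero. Finally, the chains determine the valuations, and for regular $\mathbf{a}$ the valuations determine the chains.
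\end{proof}

\section{The Frobenius pullback} \label{SecFrobenius}
We now describe the effect of $F^\ast$ on flagged bundles and compute the set $Z$ of the result. Let $R$ be an $\F_2$-algebra and let $\varphi \colon \PP^1_R \to \PP^1_R$ be the $R$-morphism $s = t^2$. It is totally ramified over all three points of $S$.

Let $E$ be a flagged bundle on the $s$-line, where the uniformizer at $P$ is $\pi_P^2$. For $i \leq i' \leq i + 3$ we define a lattice in $\varphi^\ast E$ at $P$ by
\[ M_P(i,i') = L_P(i) \oplus \pi_P L_P(i'). \]
Its length relative to $\varphi^\ast L_P(0)$ is $i + i'$, and $\pi_P^{-1}M_P(i,i') = M_P(i', i+3)$.

\begin{Def}
A pair $\{i,i'\}$ \emph{fits} the digit $c \in \Z/3$ if $i \equiv c$ or $i' \equiv c \bmod 3$. It fits the digit $\ast$ if $i \not\equiv i' \bmod 3$.

For a fixed digit, the fitting pairs with $i \leq i' \leq i+3$ form a chain which contains exactly one pair of each sum $n = i + i'$. For a letter $d$ we let $V_dE$ be the flagged bundle that equals $\varphi^\ast E$ outside $S$ and whose $n$th lattice at $P$ is $M_P(i,i')$, where $i + i' = n$ and $\{i,i'\}$ fits $d_P$.

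Over $k$ we write $F_dE = V_d(E^{(2)})$, where $E^{(2)}$ is the base change of $E$ along the Frobenius of $k$.
\end{Def}

\begin{Le} \label{Doubling}
If $d$ is the letter of $\mathbf{a}$, then $F^\ast(E,\mathbf{a}) \cong (F_dE, \sigma\mathbf{a})$.
\end{Le}
\begin{proof}
Outside $S$ we have $F^\ast E = \varphi^\ast(E^{(2)})$. Fix $P$, and for real $z$ let $n(z)$ be the largest $n$ with $\lambda_n \leq z$. In the pullback the set $\{v_P \geq -2z\}$ is the lattice $M_P(n(z), n(z + \frac12))$.

The exponents divide $\mathbb{R}/\Z$ into three arcs of lengths $a_0, a_1, a_2$. If $a_c > \frac12$, then at least one of two antipodal points lies in the arc $c$. If all $a_i < \frac12$, then antipodal points lie in different arcs. So all these lattices belong to the chain of $F_dE$. The zeroth lattice of this chain has the same determinant as $M_P(0,0)$, so the new exponents are correctly normalized.

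The new gap of index $n$ is twice the length of the interval of those $z$ that give the $n$th lattice. For the digit $c$, the pair $(c,i)$ with $i = c+1$ or $i = c+2$ occurs on an interval of length $a_i$. For the digit $\ast$, the pair $(i,i+1)$ occurs on an interval of length $\frac12 - a_{i+2}$, and $2i + 1 \equiv -(i+2)$. These are the formulas defining $\sigma$.
\end{proof}

We say that a pair $\{\omega, \tilde\omega\}$ of elements of $\Omega$, not necessarily distinct, \emph{fits} $d$ if $\{\omega_P, \tilde\omega_P\}$ fits $d_P$ for all $P$. Let $\eta \in \Omega$. At each $P$ there is exactly one pair of residues that fits $d_P$ and has sum $\eta_P$. We call $P$ \emph{unbalanced} for $\eta$ if these two residues differ. Equivalently, $d_P = \ast$ or $\eta_P \neq 2d_P$.

If a fitting pair has sum $\eta$, then $\omega - \tilde\omega$ is supported exactly on the unbalanced points. An element of $\Omega$ is determined up to sign by its support, and this support is never a single point. Hence there is at most one fitting pair with sum $\eta$, and there is none if exactly one point is unbalanced.

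\begin{Prop} \label{Sequence}
Let $E' = V_dE$ and $\eta \in \Omega$.
\begin{enumerate}[(i)]
\item If exactly one point is unbalanced, then $\varphi_\ast E'_\eta$ has a subbundle of Euler characteristic one.
\item Otherwise there is a fitting pair $\{\omega, \tilde\omega\}$ with sum $\eta$ and an exact sequence
\[ 0 \longrightarrow E_\omega \longrightarrow \varphi_\ast E'_\eta \longrightarrow E_{\tilde\omega} \longrightarrow 0. \]
\end{enumerate}
\end{Prop}
\begin{proof}
Write $E'_\eta = E'(\mathbf{n})$, with lattices $M_P(i_P, i'_P)$. Put $(m_P^-, m_P^+) = (i_P, i'_P)$ for $P = 0, 1$, and $(m_\infty^-, m_\infty^+) = (i'_\infty - 3, i_\infty)$.

A rational section of $\varphi^\ast E$ has the form $u + tv$ with $u$ and $v$ rational sections of $E$. We have
\[ u + tv = u + \pi_0 v = (u+v) + \pi_1 v = u + \pi_\infty (sv). \]
Put $u_0 = u$, $u_1 = u + v$ and $u_\infty = v$. Then $\varphi_\ast E'_\eta$ is the sheaf of triples with $u_0 + u_1 + u_\infty = 0$ that are regular outside $S$ and satisfy, for each $P$,
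\[ u_P \in L_P(m_P^-), \qquad u_Q \in L_P(m_P^+) \ \text{ for } Q \neq P. \]
Fix $P$, and call the other two points $Q$ and $Q'$. Projection to $u_P$ gives an exact sequence
\begin{equation} \label{Basic}
0 \to E(m_P^+, m_Q^-, m_{Q'}^-) \to \varphi_\ast E'_\eta \to E(m_P^-, m_Q^+, m_{Q'}^+) \to 0,
\end{equation}
where the entries refer to $P, Q, Q'$ in this order. Indeed, the kernel consists of the triples with $u_Q = u_{Q'}$. A given $u_P$ lifts away from $Q'$ by setting $u_Q = 0$, and away from $Q$ by setting $u_{Q'} = 0$.

Let $e_P = m_P^+ - m_P^-$, and define $e_Q$, $e_{Q'}$ likewise. This number is $1$ or $2$ at an unbalanced point, and $0$ or $3$ at any other. The sum of all six numbers $m^\pm$ is $|\mathbf{n}| - 3 = -6$. So $e_P + e_Q + e_{Q'}$ is even, and the left term of \eqref{Basic} has Euler characteristic $(e_P - e_Q - e_{Q'})/2$.

Choose $P$ unbalanced if there is such a point. Adding $3$ to $n_Q$ and subtracting $3$ from $n_P$ does not change $E'_\eta$, and it replaces $e_Q, e_P$ by $3 - e_Q, 3 - e_P$. We may therefore assume that $e_Q, e_{Q'} \in \{0,1\}$. By parity, $(e_P, e_Q, e_{Q'})$ is then, up to exchanging $Q$ and $Q'$,
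\[ (0,0,0), \quad (2,0,0), \quad (1,1,0), \quad (2,1,1) \]
according as $0$, $1$, $2$ or $3$ points are unbalanced. The second case gives (i). In the other cases both outer terms of \eqref{Basic} have Euler characteristic zero. Their indices reduce to a fitting pair with sum $\eta$, which gives (ii).
\end{proof}

\begin{Cor} \label{Automaton}
Let $E$ be a flagged bundle over a field and $E' = V_dE$.
\begin{enumerate}[(i)]
\item $Z(E') = \emptyset$ if and only if $Z(E) = \emptyset$ and $d$ has type A, B or D.
\item If $Z(E) = \{\omega\}$, then $Z(E') = \{T_d(\omega)\}$ when $T_d(\omega)$ is defined, and $\#Z(E') \geq 2$ otherwise.
\end{enumerate}
\end{Cor}
\begin{proof}
Let $N$ be the set of $\eta$ with exactly one unbalanced point. Call $\tilde\omega$ a \emph{partner} of $\omega$ if the pair fits $d$. By Proposition \ref{Sequence} the set $Z(E')$ is the disjoint union of $N$ and the set of all $\omega + \tilde\omega$, where $\omega \in Z(E)$ and $\tilde\omega$ is a partner of $\omega$. We go through the types.
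\begin{enumerate}[A.]
\item $N$ is empty. The partners of $\omega$ are $\omega \pm \one$.
\item $N$ is empty. If $\omega_P = c$ there are four partners. Otherwise the only one is $\omega + (c - \omega_P)\one$.
\item $N = \{-c\}$. Suppose that $\omega$ differs from $c$ at both points other than $P$. Then the only candidate for a partner is $c$, and it is one exactly when $\omega_P \neq c_P$. If $\omega$ agrees with $c$ at one of these two points, then there are at least two partners.
\item $N$ is empty. If $\omega = d$, every element is a partner. Otherwise $\omega$ and $d$ differ at two or more points, and the only partner is $d$.
\item $N$ has three elements. \qedhere
\end{enumerate}
\end{proof}

\section{The triple ratio} \label{SecRatio}
It remains to follow the triple ratio under $V_d$. The curve $X$ has very few self-maps, so it is enough to look at degenerations.

\begin{Prop} \label{Ratio}
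Let $d$ have type A, B or D. Put $\nu = 2$ for type A and $\nu = 1$ otherwise. If $Z(E) = \emptyset$, then $D' = D(V_dE)$ is given by $D'_{g_d(j)} = D_j(E)^\nu$.
\end{Prop}
\begin{proof}
Apply $V_d$ to the family of Example \ref{NormalForm} over $X$, viewed as a curve over $\F_2$. By Corollary \ref{Automaton} all fibers of the result have empty $Z$. Their triple ratios define a morphism $f \colon X \to X$ over $\F_2$ with $D(V_dE) = f(D(E))$. It is not constant because $X(\F_2)$ is empty.

Write $f$ as a separable map $f_0$ composed with a power of Frobenius. The extension of $f_0$ to the projective line has at most three points over the three punctures. If $m$ is its degree, the Riemann--Hurwitz formula gives $2m - 2 \geq 3m - 3$, so $m = 1$. Thus $f$ permutes the coordinates $D_j$ and raises them to a common power.

To find the permutation and the power, let $E$ be the flagged bundle over $k[[\varepsilon]]$ attached in Example \ref{NormalForm} to some non-zero $\omega \in \Omega_j$. Then $D_j(E)$ has order one and the other two coordinates are units. By Proposition \ref{Sequence} the length of $H^1(E'_{\eta + \tilde\eta})$ is the sum of the lengths of $H^1(E_\eta)$ and $H^1(E_{\tilde\eta})$ for every fitting pair, where $E' = V_dE$. We use the partners found in the proof of Corollary \ref{Automaton}.

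For type A take $j = \pm 1$. The module $H^1(E'_\eta)$ has length one for the two elements $\eta = -\omega \pm \one$ of $\Omega_{-j}$, and it vanishes otherwise. For type B take $j = \pm 1$ and $\omega_P \neq c$. Then the only non-zero length is one, at $T_d(\omega) \in \Omega_{-j}$. For type D take $\omega \notin \{0, d, -d\}$, which is possible for at least two values of $j$. The only non-zero length is one, at $\omega + d \in \Omega_{g_d(j)}$.

In all cases $H^1(E'_0) = 0$, so $E'$ is trivial and Lemma \ref{Determinants} applies to it. We conclude that $D'_{g_d(j)}$ has order $\nu$ and that the other two coordinates are units. As this holds for two values of $j$, it determines $f$.
\end{proof}

\section{The Deligne--Simpson problem} \label{SecDS}
In this section we translate back to representations. Throughout, $\mathbf{a}$ satisfies $\sigma^r\mathbf{a} = \mathbf{a}$ and $w$ is its word of length $r$. We write $F_w$ for the composite of the $F_d$ along $w$. By Lemma \ref{Doubling} we have $F^{r\ast}(E,\mathbf{a}) \cong (F_wE, \mathbf{a})$. Note that passing from $E$ to $E^{(2)}$ preserves $Z$ and squares the triple ratio.

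\begin{Theo} \label{Existence}
If there is an irreducible representation $\Pi \to \SL_3(k)$ with weights $\mathbf{a}$, then $w$ is free or $T_w$ has a periodic point. Conversely, under either condition there is a representation with weights $\mathbf{a}$. It is irreducible if $\mathbf{a}$ is generic.
\end{Theo}
\begin{proof}
Let $\rho$ be irreducible and write $\mathcal{E}(\rho) = (E,\mathbf{a})$. Apply the $F_d$ along the periodic sequence $www\cdots$. Each resulting flagged bundle underlies a Frobenius twist of $\rho$. It is a brick by Proposition \ref{Dictionary} and Lemma \ref{Weights}. Suppose that $w$ is not free. By Corollary \ref{Automaton} and Proposition \ref{Bricks} we then have $Z(F_wE) = \{\omega\}$ for some $\omega$, and all iterates $T_w^m(\omega)$ are defined. As $\Omega$ is finite, $T_w$ has a periodic point.

Conversely, a periodic point of $T_w$ gives a flagged bundle $E$ that is periodic under $F_w$. If $w$ is free, then $F_w$ permutes the two points of $X(\F_4)$, and we again find such an $E$. By Proposition \ref{Dictionary} we have $(E,\mathbf{a}) \cong \mathcal{E}(\rho)$ for some $\rho$. Its determinant is trivial by Lemma \ref{Weights}.

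A reducible $\rho$ has a composition factor of dimension one. The three exponents of this factor add up to an integer, so $\mathbf{a}$ is not generic.
\end{proof}

\begin{Theo} \label{Counting}
Let $\mathbf{a}$ be regular. The number of isomorphism classes of bricks $\Pi \to \SL_3(\F_{2^r})$ with weights $\mathbf{a}$ is $\#\Fix(T_w)$ if $w$ is not free, and
\[ \#\Fix(T_w) + 2^{r + c(w)} + 1 - \#\Fix(g_w) \]
if $w$ is free.
\end{Theo}
\begin{proof}
By Proposition \ref{Dictionary} and Lemma \ref{Weights} we have to count the flagged bricks $E$ with $F_wE \cong E$. Since $\End(E)$ injects into $\End(F_dE)$, all intermediate pullbacks of such an $E$ are bricks too. By Proposition \ref{Bricks} and Corollary \ref{Automaton}, those with $Z(E) \neq \emptyset$ correspond to the fixed points of $T_w$.

Those with $Z(E) = \emptyset$ exist only for free $w$. By Proposition \ref{Ratio} they correspond to the fixed points on $X$ of the map that raises the coordinates to the power $Q = 2^{r + c(w)}$ and permutes them by $g_w$. On the projective line this map has degree $Q$ and zero differential, so it has exactly $Q + 1$ fixed points. Of these, $\#\Fix(g_w)$ are punctures.
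\end{proof}

\begin{Cor}
Let $\mathbf{a}$ be regular. If $w$ is free, there are infinitely many bricks $\Pi \to \SL_3(k)$ with weights $\mathbf{a}$. Otherwise there is at most one.
\end{Cor}
\begin{proof}
Replace $r$ by its multiples. If $w$ contains a letter of type C or E, then the image of $T_w$ has at most one element.
\end{proof}

\begin{Ex} \label{Seven}
Let $r = 1$. The digit $\ast$ belongs to $a = (\frac13, \frac13, \frac13)$, that is, to local monodromy of order three. The digits $1$ and $2$ belong to $(\frac27, \frac47, \frac17)$ and $(\frac27, \frac17, \frac47)$, that is, to the two classes of order seven in $\SL_3(\F_2)$.
\begin{enumerate}[(a)]
\item The letter $(\ast,\ast,\ast)$ gives four representations, and $(\ast,\ast,1)$ gives two. These are exactly the numbers of representations whose image is the group of order $21$. Their existence also follows from Grothendieck's theorem.
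\item For the letter $(1,2,\ast)$ the map $T_d$ has the fixed point $(2,1,0)$, so there is exactly one representation. Its image is generated by two elements of order seven with product of order three. These lie in different Sylow subgroups, so the image is $\SL_3(\F_2)$. This agrees with the good reduction at $2$ of the cover of $X_0(3)$ given by full level seven structure.
\item For the letter $(1,1,\ast)$ there is no fixed point, and hence no brick.
\end{enumerate}
\end{Ex}

\section{Covers with group $\SL_3(\F_{2^r})$} \label{SecCovers}
In order to count covers we have to discard the representations with small image. Put $q = 2^r$. We use Hartley's classification (\cite{Hartley}, see \cite[Tables 8.3 and 8.4]{BHR}). For $q \geq 8$ the maximal subgroups of $\SL_3(\F_q)$ form $O(r)$ conjugacy classes, and each is one of the following:
\begin{enumerate}[(a)]
\item the stabilizer of a line or a plane,
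\item the monomial group, of order $6(q-1)^2$,
\item the normalizer of a torus of order $q^2 + q + 1$, in which this torus has index three,
\item a group containing $\SL_3(\F_{q_0})$ with $q_0^2 \leq q$, or $\SU_3(q_0)$ with $q_0^2 = q$, as a normal subgroup of index at most three.
\end{enumerate}
For $q = 4$ no maximal subgroup has order divisible by $35$.

\begin{Theo} \label{AllGroups}
For every $r \geq 1$ the group $\SL_3(\F_q)$ is a quotient of $\Pi$.
\end{Theo}
\begin{proof}
The case $r = 1$ is Example \ref{Seven} (b). For $r = 2$ take
\[ a^0 = (\tfrac27, \tfrac47, \tfrac17), \qquad a^1 = (\tfrac35, \tfrac15, \tfrac15), \qquad a^\infty = (\tfrac13, \tfrac1{15}, \tfrac35). \]
The word is $(1,0,2)(1,\ast,\ast)$, which is free. So Theorem \ref{Counting} gives a representation over $\F_4$. Its local monodromies at $0$ and $1$ have orders $7$ and $5$, so it is surjective.

Let $r \geq 3$, and let $z$ generate a torus $T$ of order $q^2 + q + 1$. Take the weights $(\frac13,\frac13,\frac13)$ at $0$ and $1$, and those of $\gamma_\infty \mapsto z$ at $\infty$. All letters have type A or B, and $g_w$ is multiplication by $(-1)^r$. Theorem \ref{Counting} gives at least $2^r$ bricks for odd $r$ and at least $2^r - 2$ for even $r$. In both cases there are more than six.

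After conjugation we may assume that $\rho(\gamma_\infty) = z$. The element $z$ is irreducible over $\F_q$, and its order is too large for the groups in (b) and (d). So if $\rho$ is not surjective, its image lies in the normalizer $N$ of $T$. As $\rho$ is a brick, $\rho(\gamma_0)$ lies in $N \setminus T$. This set has $2|T|$ elements, and its orbits under conjugation by $T$ have at least $|T|/3$ elements. Hence at most six of the bricks fail to be surjective.
\end{proof}

\begin{Le} \label{Words}
Every word of length $r$ belongs to exactly one $\mathbf{a}$ with $\sigma^r \mathbf{a} = \mathbf{a}$. If $a^P$ has a coordinate equal to zero, then no letter of the word has a star at $P$.
\end{Le}
\begin{proof}
The inverses of the four branches of $\sigma$ contract the real triangle into itself. So each composite of $r$ of them has a unique fixed point. It solves an integral linear system whose matrix is invertible modulo two, so its coordinates lie in $\Z_{(2)}$. In particular no coordinate along its orbit equals $\frac12$, and the digits are the prescribed ones.

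If one coordinate is zero, then another exceeds $\frac12$, and $\sigma(a^P)$ again has a coordinate equal to zero.
\end{proof}

\begin{Le} \label{Irreducible}
Let $\rho \colon \Pi \to \SL_3(k)$ be a brick with regular weights. If its word contains two consecutive letters of type A, then $\rho$ is irreducible.
\end{Le}
\begin{proof}
After a Frobenius twist these are the first two letters. Then all gaps exceed $\frac14$. Suppose that $\rho$ is reducible. Dualizing replaces $a_i$ by $a_{-i}$ and preserves the hypotheses, so we may assume that $\rho$ contains a character $\psi$.

Write $\mathcal{E}(\rho) = (E,\mathbf{a})$. As $T_d$ is nowhere defined for type A, we have $Z(E) = \emptyset$. Let $x$ generate $\mathcal{E}(\psi)$ over $U$. On a cover that trivializes $\psi$ it is a function whose zeros and poles lie over $S$. Hence $\sum_P v_P(x) = 0$.

Let $n_P$ be minimal with $x \in L_P(n_P)$. Then $x$ is a section of $E(\mathbf{n})$, and $Z(E) = \emptyset$ forces $|\mathbf{n}| \geq -2$. By \eqref{Exponents} we obtain
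\[ 0 = -3\sum_P v_P(x) = |\mathbf{n}| + \sum_P \big(a^P_{n_P+1} + 2a^P_{n_P+2}\big) > -2 + \tfrac94, \]
a contradiction.
\end{proof}

\begin{Theo} \label{Asymptotic}
The number of isomorphism classes of surjective representations $\Pi \to \SL_3(\F_q)$ is $40^r + O(39.8^r)$. The number of tame Galois covers of $\PP^1_k$, unramified outside $S$, with group isomorphic to $\SL_3(\F_q)$ is this number divided by $2r$.
\end{Theo}
\begin{proof}
There is one letter of type A, and there are nine each of types B and D. Hence
\[ \sum_{w \text{ free}} \big(2^{r + c(w)} + 1 - \#\Fix(g_w)\big) = 2^r(2 + 18)^r + O(19^r) = 40^r + O(19^r). \]
By Theorem \ref{Counting} and Lemma \ref{Words} this differs from the number we want by the following five contributions.

(1) \emph{Fixed points of $T_w$.} For each $\omega$ exactly $20$ of the maps $T_d$ are defined at $\omega$: six of type B, six of type C and eight of type D. So $\sum_w \#\Fix(T_w) \leq 9 \cdot 20^r$.

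(2) \emph{Free words with non-regular weights.} These have no star at some point $P$. Only $12$ letters of type A, B or D have no star at $P$, and none of them has type A. These words contribute $O(24^r)$ to the sum.

(3) \emph{Irreducible representations with non-regular weights.} They are determined by their three characteristic polynomials, by Levelt's argument (cf.\ \cite[Theorem 3.5]{BH}), which we recall. Say that $\rho(\gamma_\infty) - \lambda$ has rank one; it cannot be zero by irreducibility. Put $A = \lambda\rho(\gamma_0)$ and $B = \rho(\gamma_1)^{-1}$. Then $A$ and $B$ agree on a plane $W$. Choose $v \neq 0$ with $v, Av \in W$. If $v, Av, A^2v$ were dependent, they would span a proper subspace stable under $A$ and $B$. So they form a basis, in which both $A$ and $B$ are companion matrices.

There are $q^2$ characteristic polynomials, and $q - 1$ of them have a repeated root. So there are at most $3q^5 = 3 \cdot 32^r$ such representations.

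(4) \emph{Reducible bricks.} By Lemma \ref{Irreducible} they come from words without two consecutive letters of type A. Cutting the words into blocks of length two, we see that these contribute $O(2^r(20^2 - 2^2)^{r/2}) = O(39.8^r)$ to the sum.

(5) \emph{Irreducible representations that are not surjective.} The image lies in a group $H$ as in (b), (c) or (d), and $|H| = O(q^4)$. The centralizer of the image in $H$ has order at most three. So $H$ accounts for at most $3|H|$ isomorphism classes. The total is $O(r \cdot 16^r)$.

This proves the first claim. Covers correspond to surjections modulo $\Aut(\SL_3(\F_q))$, and isomorphism classes of representations to surjections modulo $\PGL_3(\F_q)$. The former group acts freely and contains the latter with index $2r$.
\end{proof}

\begin{Rem} \label{Limits}
We used characteristic two in order to have a map of degree two that is ramified over all of $S$. We used rank three at the end of the proof of Proposition \ref{Sequence}. In rank four the triple $(e_P,e_Q,e_{Q'}) = (2,2,2)$ occurs. The outer terms of \eqref{Basic} then have Euler characteristics $-1$ and $1$, and the sequence no longer decides whether the middle term has sections.
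\end{Rem}

\begin{Que}
Let $p$ and $n$ be arbitrary. Is the number of tame three point covers in characteristic $p$ with group $\SL_n(\F_{p^r})$ equal to $\theta^{r + o(r)}$ for an algebraic integer $\theta$?
\end{Que}

\end{document}
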